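\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{Modular group algebras of twisted abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether a finite $p$-group of class two is determined by its group algebra over $\F_p$ is an old open case of the modular isomorphism problem. For every odd prime, we prove that the group is determined up to isoclinism, and up to isomorphism if its centre is pure or if it is a congruence quotient of a torsion-free group of class two. We also disprove a conjecture of D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez on the cochain complexes of groups of class two.
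\end{abstract}

\maketitle

\section{Introduction}

In \cite{Deskins} Deskins proved that a finite abelian $p$-group is determined by its group algebra over $\F_p$. The modular isomorphism problem asks for the same conclusion for all finite $p$-groups. There are counterexamples of nilpotency class three for $p=2$ \cite{GMR}. To our knowledge the problem is open for odd $p$, even in class two, a case already singled out in Sandling's survey \cite{SandlingSurvey}; see also \cite{Margolis}. In this paper we solve the class two case up to isoclinism for every odd prime.

For $p$ odd, the groups of class at most two are the \emph{twisted abelian $p$-groups} $A_\lambda$, obtained from an abelian $p$-group $A$ by adding half of an alternating map $\lambda$ to its sum (Subsection \ref{sub:twist}). D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{DGG} met these groups in their work on Carlson's conjecture about coclass and cohomology \cite{Carlson}, which was later proved by Symonds \cite{Symonds}. They observed that the mod $p$ cohomology ring of $A_\lambda$ is often blind to $\lambda$, and they asked how far this extends to cochains. The cochain algebra determines the group algebra, so the multiplicative form of their question is the modular isomorphism problem in class two. We show that the twist can be recovered.

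Two groups $G$ and $H$ are \emph{isoclinic} if there are isomorphisms $G/Z(G)\to H/Z(H)$ and $G'\to H'$ which carry one commutator map to the other \cite{Hall}.

\begin{Thm}\label{thm:main}
Let $p$ be an odd prime, let $G$ be a finite $p$-group of class at most two and let $H$ be a group with $\F_pG\cong\F_pH$. Then $G$ and $H$ are isoclinic. If a group $P$ acts on $G$ and on $H$ and the isomorphism of algebras is $P$-equivariant, then there is a $P$-equivariant isoclinism.
\end{Thm}

\begin{Thm}\label{thm:iso}
In the situation of Theorem \ref{thm:main}, we have $G\cong H$ in each of the following cases:
\begin{enumerate}
\item The centre of $G$ is pure, that is, $Z(G)\cap G^{p^n}=Z(G)^{p^n}$ for all $n$.
\item $G=\Gamma/\Gamma^{p^n}$ for some $n$ and some finitely generated torsion-free pro-$p$ group $\Gamma$ of class at most two.
\end{enumerate}
\end{Thm}

For instance, the first case contains the Heisenberg group over every finite commutative ring of order a power of $p$. Isoclinic groups of the same order have the same character degrees and class sizes \cite{Hall}. Together with Lemma \ref{lem:cochains}, this gives the next result.

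\begin{Cor}\label{cor:cochains}
For $p$ odd, the isoclinism class, the character degrees and the class sizes of a finite $p$-group $G$ of class two are determined by $\F_pG$. They are also determined, among finite $p$-groups, by the quasi-isomorphism type of the augmented differential graded algebra $C^*(G;\F_p)$.
\end{Cor}

The main earlier results in class two concern groups of exponent $p$ \cite{PassiSehgal}, groups with elementary abelian derived subgroup \cite{Sandling}, groups with two generators \cite{BrocheRio} and groups with cyclic centre \cite{GM}. They require $G'$ to have exponent $p$ or to be cyclic. Theorem \ref{thm:main} puts no restriction on the exponent or on the rank of $G'$.

The difficulty is that the commutator map takes values in a group of arbitrary exponent, whereas the subquotients of $\F_pG$ are killed by $p$. We overcome it in three steps. First we lift units to characteristic zero and take winding numbers, which turn out not to depend on the lifts. Write $U(R)=1+\rad R$.

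\begin{Prop}\label{prop:introwinding}
Let $\omega\colon X\times X\to C$ be an alternating map of finite abelian $p$-groups. There are a natural retraction $r\colon U(\F_pX)\to X$ and a natural alternating map $B\colon U(\F_pX)\times U(\F_pX)\to C$ with $B(u,x)=\omega(r(u),x)$ for $x\in X$.
\end{Prop}

Next, let $G$ and $H$ be two group bases of the same algebra, and apply this to the commutator map of $H$. A $p$-adic determinant shows that $B$ respects the relations among commutators of units.

\begin{Prop}\label{prop:introiota}
There is an isomorphism $\iota\colon G'\to H'$ with $B(a,b)=\iota[a,b]$ for all $a,b\in G$.
\end{Prop}

This does not finish the proof, because $B(u,v)$ need not equal $\omega(r(u),r(v))$. The third step compares the two bases by placing one of them in each variable.

\begin{Prop}\label{prop:introadjoint}
For every $v\in U(\F_pH)$ there is $b\in G$ with $B(a,v)=\iota[a,b]$ for all $a\in G$.
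\end{Prop}

Thus $r$ induces a map $G/Z(G)\to H/Z(H)$ which has an adjoint, and a square root corrects it to an isoclinism. Some of the tools are borrowed. The map $r$ is a component of the Dennis trace, and $B$ is modelled on the trace forms of Helton and Howe \cite{HeltonHowe} and on Connes' cyclic cocycles \cite{Connes}. Logarithms of units of $p$-adic group rings are a standard device \cite{Oliver}, and so are square roots in the theory of hermitian categories \cite{QSS}.

Regarding the additive form of the question, \cite[Conjectures 1.1 and 6.1]{DGG} predicts the following. If a $p$-group $P$ acts on $A$ through integral matrices and preserves $\lambda$, and $A_\lambda$ is powerful, $p$-central and has the $\Omega$-extension property, then $C^*(A;\F_p)$ and $C^*(A_\lambda;\F_p)$ are joined by $P$-equivariant quasi-isomorphisms.

\begin{Thm}\label{thm:counter}
This conjecture fails for every odd prime. There is an example, with $|P|=p$, in which $H^2(A;\F_p)$ and $H^2(A_\lambda;\F_p)$ are not isomorphic as $P$-modules.
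\end{Thm}

We do not settle the class two case completely. Outside the cases of Theorem \ref{thm:iso}, we do not know whether the isoclinism can be chosen to respect $p$-th powers, and we prove nothing for $p=2$. The paper is laid out as follows.
\begin{enumerate}[{Section} 1:]
\setcounter{enumi}{1}
\item We recall twisted abelian $p$-groups and three facts of linear algebra.
\item We collect what we need on centres, logarithms and cochains.
\item We construct $r$ and $B$. Proposition \ref{prop:introwinding} is contained in Proposition \ref{prop:winding}.
\item We study commutators of units in a single group algebra.
\item We prove Theorem \ref{thm:counter}. The rest of the paper does not depend on this section.
\item We prove Propositions \ref{prop:introiota} and \ref{prop:introadjoint} as Propositions \ref{prop:iota} and \ref{prop:adjoint}, and then Theorems \ref{thm:main} and \ref{thm:iso}.
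\end{enumerate}

\section{Preliminaries: Twisted abelian $p$-groups}

From now on $p$ is an odd prime and $k=\F_p$. Commutators are $[x,y]=xyx^{-1}y^{-1}$. Alternating maps are biadditive. For an abelian group $X$ we put $X[p]=\{x\in X\mid px=0\}$.

\subsection{The twist}\label{sub:twist}
Let $A$ be a finite abelian $p$-group and let $\lambda\colon A\times A\to A$ be an alternating map with $\lambda(\lambda(a,b),c)=0$ for all $a,b,c$. The group $A_\lambda$ is the set $A$ with the product
\begin{equation}\label{eq:baer}
ab=a+b+\tfrac12\lambda(a,b).
\end{equation}
Its commutator map is $\lambda$, and its powers are the multiples in $A$. Conversely, every finite $p$-group $G$ of class at most two arises in this way from its \emph{underlying abelian group} $A_G$, which is the set $G$ with the sum $a+b=ab[a,b]^{-1/2}$ \cite{Baer}. The same holds for pro-$p$ groups. An isomorphism $A_G\to A_H$ that preserves commutators is an isomorphism $G\to H$.

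We write $\bar G=G/Z(G)$, additively, and $\omega_G\colon\bar G\times\bar G\to G'$ for the commutator map. It is nondegenerate: $\omega_G(x,-)=0$ implies $x=0$.

\subsection{Some linear algebra}
All groups in this subsection are finite abelian $p$-groups.

\begin{Lem}\label{lem:scalar}
Let $\varphi,\psi\colon X\to C$ be homomorphisms with $\varphi(x)\in\langle\psi(x)\rangle$ for all $x$. Then $\varphi$ is an integer multiple of $\psi$.
\end{Lem}
\begin{proof}
We have $\varphi=\varphi'\psi$ for an endomorphism $\varphi'$ of $\psi(X)$ that preserves all cyclic subgroups. Choose a basis $y_1,\dots,y_d$ of $\psi(X)$ with $y_1$ of maximal order, and write $\varphi'(y_i)=n_iy_i$. For $i>1$, the element $\varphi'(y_1+y_i)$ is a multiple of $y_1+y_i$, and this forces $n_i\equiv n_1$ modulo the order of $y_i$.
\end{proof}

\begin{Lem}\label{lem:root}
Let $\omega\colon X\times X\to C$ be alternating. Let $e$ be an endomorphism of $X$ which is the identity on $X[p]$ and satisfies $\omega(ex,y)=\omega(x,ey)$. Then some polynomial $q$ in $e$ satisfies $\omega(qx,eqy)=\omega(x,y)$.
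\end{Lem}
\begin{proof}
If $x$ has order $p^j>1$, then $p^{j-1}(e-1)x=0$. So $e-1$ is nilpotent. The binomial series for $(1+(e-1))^{-1/2}$ has coefficients in $\Z[\frac12]$ and defines a polynomial $q$ with $q^2e=1$. Now $\omega(qx,eqy)=\omega(x,q^2ey)$.
\end{proof}

The next lemma is the finite case of the extension argument of Kaplansky and Mackey in the proof of Ulm's theorem \cite[Theorem 14]{Kaplansky}.

\begin{Lem}\label{lem:ulm}
Let $Z_1\cong Z_2$ and let $\iota\colon C_1\to C_2$ be an isomorphism between subgroups $C_i\leq Z_i$. Assume that $\iota(C_1\cap p^nZ_1)=C_2\cap p^nZ_2$ for all $n$. Then $\iota$ extends to an isomorphism $Z_1\to Z_2$.
\end{Lem}

\section{Preliminaries: Group algebras}

\subsection{The centre}\label{sub:centre}
Let $G$ be a finite $p$-group, and let $\cc$ be the span in $kG$ of the class sums of the non-central elements. The span $[kG,kG]$ of the additive commutators consists of the elements whose coefficients add up to zero on each conjugacy class. Hence
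\begin{equation}\label{eq:centre}
Z(kG)=kZ(G)\oplus\cc,\qquad \cc=Z(kG)\cap[kG,kG].
\end{equation}
So $\cc$ is an ideal of $Z(kG)$, and it depends only on the algebra $kG$. For a subgroup $M$ we write $\widehat M=\sum_{x\in M}x$. If $G$ has class two, then the class sum of $g$ is $g\widehat M$, where $M=[g,G]\leq Z(G)$.

The following facts are known \cite{SandlingSurvey,Margolis}, and we include the short proof.

\begin{Lem}\label{lem:known}
Let $G$ have class at most two and let $kG\cong kH$. Then $H$ has class at most two, $Z(G)\cong Z(H)$ and $A_G\cong A_H$.
\end{Lem}
\begin{proof}
By \eqref{eq:centre} we have $kZ(G)\cong kZ(H)$. For $Z$ abelian, the $p^n$-th powers in $kZ$ form the subalgebra $k[Z^{p^n}]$. Comparing dimensions gives $Z(G)\cong Z(H)$.

The largest commutative quotient of $kG$ is $k[G/G']$, and the image of $Z(kG)$ in it is $k[Z(G)G'/G']$. So $kG$ determines $|G'|$ and $|Z(G)\cap G'|$, and it follows that $H'\leq Z(H)$.

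Finally, $kG$ determines the orders of the dimension subgroups $D_n(G)=\prod_{ip^j\geq n}\gamma_i(G)^{p^j}$, by the theorems of Jennings and Lazard \cite[Chapters 11 and 12]{DDMS}. In class two and for $p$ odd we have $D_{p^n}(G)=G^{p^n}=p^nA_G$. Hence $A_G\cong A_H$.
\end{proof}

\subsection{Units and logarithms}\label{sub:log}
We use the coefficient rings
\[
\Lambda=\Z_p[s]/(s^m),\qquad \bar\Lambda=\Lambda/p\Lambda\qquad(m\geq1).
\]
The variable $s$ is needed only for Proposition \ref{prop:adjoint}. Tensor products are taken over $\Z_p$. For a finite $p$-group $H$ the ring $\Lambda H$ is local, and $U(\Lambda H)\to U(\bar\Lambda H)$ is onto with kernel $1+p\Lambda H$.

\begin{Lem}\label{lem:factor}
Let $\nu_1,\dots,\nu_d$ be central elements in the radical of a ring $R$. Every element of $1+\sum_j\nu_jR$ has the form $\prod_j(1+\nu_jy_j)$ with $y_j\in R$.
\end{Lem}
\begin{proof}
Divide $1+\sum_j\nu_jy_j$ by $1+\nu_1y_1$ and use induction on $d$.
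\end{proof}

Let $Z$ be a central subgroup of $H$, and let $T\colon\Q_p\otimes\Lambda H\to\Q_p\otimes\Lambda Z$ be the projection that deletes the group elements outside $Z$. The series $\log u$ converges in $\Q_p\otimes\Lambda H$ for $u\in U(\Lambda H)$, because $u-1$ is nilpotent modulo $p$. We put $\ell(u)=T(\log u)$.

\begin{Lem}\label{lem:ell}
The map $\ell$ is a homomorphism. In particular, it vanishes on products of commutators.
\end{Lem}
\begin{proof}
The ring $\Lambda H$ is a free module over the commutative ring $\Lambda Z$, and left multiplication by $y$ has trace $|H:Z|\,T(y)$. So $|H:Z|\,\ell(u)=\log\det_{\Lambda Z}(u)$.
\end{proof}

We also need the $p$-adic form of Higman's theorem on units of finite order; compare \cite{Oliver}.

\begin{Lem}\label{lem:higman}
Let $Z$ be a finite abelian $p$-group and let $u\in U(\Z_pZ)$ satisfy $\log u=0$. Then $u\in Z$.
\end{Lem}
\begin{proof}
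Some $u^{p^n}$ lies in $1+p\Z_pZ$, where $\log$ is injective. So $u$ has $p$-power order. After multiplying $u$ by an element of $Z$, we may assume that its coefficient $u_1$ at the identity is not zero. This coefficient is the average of the roots of unity $\chi(u)$, where $\chi$ runs over the characters of $Z$. It lies in $\Z[\zeta,\frac1p]\cap\Z_p$ for a $p$-power root of unity $\zeta$. This intersection is $\Z$, because $\zeta$ has the same degree over $\Q_p$ as over $\Q$. An average of roots of unity is a non-zero integer only if they are all equal. Thus $u=\pm1$, and so $u=1$.
\end{proof}

\subsection{Cochains}
We denote by $C^*(G;k)$ the algebra of normalized cochains with the cup product.

\begin{Lem}\label{lem:cochains}
Let $G$ and $H$ be finite $p$-groups. If $C^*(G;k)$ and $C^*(H;k)$ are joined by quasi-isomorphisms of augmented differential graded algebras, then $kG\cong kH$.
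\end{Lem}
\begin{proof}
The algebra $C^*(G;k)$ is the cobar construction of the coalgebra $(kG)^*$, which is conilpotent. So the cohomology of its bar construction is the coalgebra $(kG)^*$. The bar construction preserves quasi-isomorphisms. See \cite[Sections 2.2 and 2.3]{LV} for both facts.
\end{proof}

\section{Winding numbers}\label{sec:winding}

Let $\omega\colon X\times X\to C$ be an alternating map of finite abelian $p$-groups. We write $X$ additively, and $t^x$ denotes the basis element of $\Lambda X$ given by $x\in X$. Define a $\Lambda$-linear derivation $d\colon\Lambda X\to\Lambda X\otimes X$ and a $\Lambda$-bilinear bracket with values in $\Lambda X\otimes C$ by
\[
d(t^x)=t^x\otimes x,\qquad \{t^x,t^y\}=t^{x+y}\otimes\omega(x,y).
\]
The bracket is alternating, and it is a derivation in each variable. Let $\tau$ be the operation of taking the coefficient of $t^0$.

\begin{Defi}
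For $u\in U(\Lambda X)$, write $u^{-1}du=\sum_xt^x\otimes\rho_u(x)$ with $\rho_u(x)\in\Lambda\otimes X$. The \emph{winding number} of $u$ is $r(u)=\rho_u(0)$. For $u,v\in U(\Lambda X)$ we put
\begin{equation}\label{eq:B}
B(u,v)=\tau\bigl(u^{-1}v^{-1}\{u,v\}\bigr)=\sum_{x\in X}\omega\bigl(\rho_u(x),\rho_v(-x)\bigr)\in\Lambda\otimes C.
\end{equation}
\end{Defi}

\begin{Lem}\label{lem:closed}
We have $\omega(x,\rho_v(x))=0$ for all $x\in X$ and $v\in U(\Lambda X)$.
\end{Lem}
\begin{proof}
Consider the $\Lambda$-linear map $\delta(t^x\otimes y)=t^x\otimes\omega(x,y)$. As $\omega(x+y,y)=\omega(x,y)$, we have $\delta(w\,dv)=\{w,v\}$. Hence $\delta(v^{-1}dv)=-v^{-2}\{v,v\}=0$.
\end{proof}

\begin{Prop}\label{prop:winding}
The following properties hold:
\begin{enumerate}
\item The map $r$ is a homomorphism and $B$ is alternating. For $y\in X$ we have $r(t^y)=y$ and $B(u,t^y)=\omega(r(u),y)$.
\item Both $r(u)$ and $B(u,v)$ depend only on $u$ and $v$ modulo $p$. So they are defined on $U(\bar\Lambda X)$.
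\item If $u\in U(kX)$ and $v\in U(k[X[p]])$, then $B(u,v)=\omega(r(u),r(v))$.
\end{enumerate}
\end{Prop}
\begin{proof}
Point (1) holds because $\rho_{uv}=\rho_u+\rho_v$ and $t^{-y}d(t^y)=t^0\otimes y$.

For (2), let $u\in1+p\Lambda X$. Then $\log u=\sum_xc_xt^x$ lies in $\Lambda X$, and $u^{-1}du=d\log u$. So $\rho_u(x)=c_x\otimes x$. Therefore $r(u)=0$, and every term of \eqref{eq:B} vanishes by Lemma \ref{lem:closed}.

For (3), put $E=X[p]$ and lift $v$ to $\Z_pE$, so that $\rho_v$ can be computed in $E$. Lemma \ref{lem:closed}, applied to the universal alternating map on $E$, gives $x\wedge\rho_v(x)=0$. So $\rho_v(x)$ is a multiple of $x$ when $x\neq0$. By Lemma \ref{lem:closed} for $u$, only the term $x=0$ survives in \eqref{eq:B}.
\end{proof}

\section{Commutators of units}\label{sec:commutators}

In this section $H$ is a finite $p$-group and $Z$ is a central subgroup that contains $H'$. We apply Section \ref{sec:winding} to $X=H/Z$ and to the commutator map $\omega\colon X\times X\to H'$. The projection $\Lambda H\to\Lambda X$ is written $u\mapsto\bar u$. For units of $\Lambda H$ or of $\bar\Lambda H$ we abbreviate $B(\bar u,\bar v)$ to $B(u,v)$.

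\subsection{Relations among commutators}
Let $A=A_H$. Define a $\Lambda$-linear map
\[
\partial\colon\Lambda H\to\Lambda X\otimes A,\qquad \partial h=t^{hZ}\otimes h\quad(h\in H).
\]
By \eqref{eq:baer} it satisfies
\begin{equation}\label{eq:leibniz}
\partial(uv)=\bar v\,\partial u+\bar u\,\partial v+\tfrac12\{\bar u,\bar v\}.
\end{equation}
For $u\in U(\Lambda H)$ put $D(u)=\tau(\bar u^{-1}\partial u)\in\Lambda\otimes A$. Then
\begin{equation}\label{eq:D}
D(uv)=D(u)+D(v)+\tfrac12B(u,v).
\end{equation}
Commutators map to $1$ in $\Lambda X$. So, applying \eqref{eq:D} to $uv=[u,v]vu$, we find that $D([u,v])=B(u,v)$, and then that
\begin{equation}\label{eq:Dcomm}
D\Bigl(\prod_i[u_i,v_i]\Bigr)=\sum_iB(u_i,v_i).
\end{equation}

\begin{Lem}\label{lem:integral}
Let $\nu=p$, or let $\nu=\widehat M$ for a subgroup $1\neq M\leq Z$. Let $w=1+\nu y$ with $y\in\Lambda H$. Then:
\begin{enumerate}
\item $\bar w\equiv1$ modulo $p$.
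\item $\log w$ lies in $\Lambda H$ and is congruent to $\nu y$ modulo $p$.
\item $D(w)=\tau\partial(\ell(w))$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $c=p$ or $c=|M|$, respectively. Then $\nu$ is central, $\bar\nu=c$ and $\nu^2=c\nu$. This gives (1), and also
\[
\log w=\sum_{i\geq1}(-1)^{i-1}\frac{c^{i-1}}{i}\,\nu y^i.
\]
As $p$ is odd, $c^{i-1}/i\in p\Z_p$ for $i\geq2$, and (2) follows.

The elements of an abelian group of odd order add up to zero, so $\partial\nu=0$. Moreover $\{\bar y^j,\bar y\}=0$. Hence \eqref{eq:leibniz} gives $\partial(\nu y^i)=ci\,\bar y^{i-1}\partial y$, and
\[
\partial\log w=\sum_{i\geq1}(-1)^{i-1}c^i\bar y^{i-1}\partial y=(1+c\bar y)^{-1}c\,\partial y=\bar w^{-1}\partial w.
\]
Point (3) follows because $\tau\partial$ kills the elements of $H$ outside $Z$.
\end{proof}

\begin{Prop}\label{prop:relations}
Let $N\leq H'$, and let $J$ be the ideal of $\bar\Lambda H$ generated by the elements $n-1$ for $n\in N$ and the elements $\widehat M$ for $1\neq M\leq Z$. If $u_i,v_i\in U(\bar\Lambda H)$ satisfy $\prod_i[u_i,v_i]\in1+J$, then
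\[
\sum_iB(u_i,v_i)\in\Lambda\otimes N.
\]
\end{Prop}
\begin{proof}
Replace $(H,Z)$ by $(H/N,Z/N)$. This leaves $X$ unchanged and reduces $B$ modulo $N$. In characteristic $p$, it sends $\widehat M$ to zero if $M\cap N\neq1$, and otherwise to the sum of the elements of a non-trivial subgroup. So we may assume that $N=1$.

Lift the $u_i$ and $v_i$ to $\Lambda H$, and let $w$ be the product of the commutators of the lifts. By Lemma \ref{lem:factor}, $w=\prod_jw_j$, where each $w_j$ is as in Lemma \ref{lem:integral}. We have $B(w_j,-)=0$ by Lemma \ref{lem:integral}(1) and Proposition \ref{prop:winding}(2). Now \eqref{eq:Dcomm}, \eqref{eq:D} and Lemmas \ref{lem:integral} and \ref{lem:ell} give
\[
\sum_iB(u_i,v_i)=D(w)=\sum_jD(w_j)=\tau\partial\Bigl(\sum_j\ell(w_j)\Bigr)=\tau\partial(\ell(w))=0.\qedhere
\]
\end{proof}

\subsection{Central commutators}
Here we take $Z=Z(H)$ and $\Lambda=\Z_p$.

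\begin{Prop}\label{prop:central}
Let $z$ be a product of commutators of elements of $U(kH)$, and assume that $z$ is central in $kH$. Then $z$ is congruent modulo $\cc$ to a unique element of $H'$.
\end{Prop}
\begin{proof}
By \eqref{eq:centre} we can write $z=z_0(1+\kappa)$ with $z_0\in U(kZ)$ and $\kappa\in\cc$, and $z_0$ is unique. We must show that $z_0\in H'$.

Apply Lemma \ref{lem:factor} in the ring $Z(kH)$. It shows that $1+\kappa$ has a lift $\prod_jw_j$ with $w_j=1+K_jy_j$, where $K_j$ is the class sum of a non-central element and $y_j\in Z(\Z_pH)$. Each $K_j$ is a multiple of some $\widehat M$, so $\log w_j\equiv K_jy_j$ modulo $p$ by Lemma \ref{lem:integral}(2). The reduction of $K_jy_j$ lies in $\cc$, and hence $\ell(w_j)\in p\Z_pZ$.

Let $w\in U(\Z_pH)$ be a product of commutators that lifts $z$, and let $\tilde z_0\in\Z_pZ$ lift $z_0$. Then $w=\tilde z_0w_0\prod_jw_j$ with $w_0\in1+p\Z_pH$. As $\ell(w)=0$, we obtain $\log\tilde z_0\in p\Z_pZ$. So $\tilde z_0\exp(-\log\tilde z_0)$ is a lift of $z_0$ with logarithm zero, and $z_0\in Z$ by Lemma \ref{lem:higman}. Finally, $z$ and $1+\kappa$ both map to $1$ in $k[H/H']$. Therefore $z_0\in H'$.
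\end{proof}

\section{Cochains of twisted abelian $p$-groups}\label{sec:counter}

Recall that a finite $p$-group $G$ is \emph{powerful} if $G'\leq G^p$, and \emph{$p$-central} if $\Omega_1(G)\leq Z(G)$. A $p$-central group has the \emph{$\Omega$-extension property} if it is isomorphic to $\tilde G/\Omega_1(\tilde G)$ for a $p$-central group $\tilde G$. Weigel \cite[Theorem 2.1, Corollary 4.2]{Weigel} proved the following for groups $G$ with these three properties. The ring $H^*(G;k)$ is the tensor product of the exterior algebra on $H^1(G;k)$ and a polynomial algebra on generators of degree two, and restriction to $\Omega_1(G)$ is an isomorphism modulo nilpotent elements. In degree two this gives a natural exact sequence
\begin{equation}\label{eq:weigel}
0\to\textstyle\bigwedge^2H^1(G;k)\to H^2(G;k)\to\Hom(\Omega_1(G),k)\to0.
\end{equation}
The last map takes a central extension to the homomorphism given by the $p$-th powers of lifts.

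\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1:} We construct the example. Let $\zeta$ be a primitive $p$-th root of unity and let $L=\Z[\zeta]\oplus\Z w\oplus\Z z$. A generator $\sigma$ of $P=C_p$ acts by multiplication by $\zeta$ on the first summand, and it fixes $w$ and $z$. Let $\chi\colon\Z[\zeta]\to\Z$ be the additive map with $\chi(\zeta^i)=1$ for $0\leq i\leq p-2$. It is $\sigma$-invariant modulo $p$. Define
\[
\lambda(x+iw+jz,\;x'+i'w+j'z)=p\bigl(\chi(x)i'-\chi(x')i\bigr)z,
\]
and put $A=L/p^2L$. On $A$ the map $\lambda$ is $P$-equivariant. The group $A_\lambda$ is powerful and $p$-central, with $\Omega_1(A_\lambda)=pA$. The group $\tilde G=(L/p^3L)_\lambda$ is $p$-central and $\tilde G/\Omega_1(\tilde G)=A_\lambda$. So the hypotheses of the conjecture hold.

\textbf{Step 2:} Suppose that $H^2(A;k)\cong H^2(A_\lambda;k)$ as $P$-modules. The sequences \eqref{eq:weigel} for $A$ and $A_\lambda$ have the same outer terms, and for $A$ the abelian extensions give a $P$-equivariant splitting. Comparing the dimensions of the invariants, we see that $H^2(A_\lambda;k)^P$ maps onto $\Hom(pA,k)^P$.

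The coefficient of $pz$ is an invariant homomorphism on $pA$. Hence there is a central extension
\[
1\to k\to E\to A_\lambda\to1
\]
in which the lifts of $pz$ have order $p^2$, together with an automorphism $\tilde\sigma$ of $E$ that lifts $\sigma$.

\textbf{Step 3:} We denote lifts to $E$ by tildes. As $z$ is central in $A_\lambda$ and fixed by $\sigma$, the element $\tilde z^p$ is central in $E$ and fixed by $\tilde\sigma$. It generates the preimage $Y\cong C_{p^2}$ of $\langle pz\rangle$. So $x\mapsto[\tilde x,\tilde w]$ is a $\sigma$-invariant homomorphism $\Z[\zeta]\to Y$. It is onto because $\lambda(1,w)=pz$. This is impossible, since $\Z[\zeta]/(\zeta-1)$ has order $p$.
\end{proof}

\section{The modular isomorphism problem}\label{sec:mip}

Let $G$ have class at most two and let $kG\cong kH$. By Lemma \ref{lem:known}, $H$ has class at most two and $|\bar G|=|\bar H|$. We identify both algebras with a single algebra $\A$, so that $G$ and $H$ are subgroups of $U(\A)$.

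We use Section \ref{sec:commutators} for the group $H$, with $Z=Z(H)$ and $X=\bar H$. Thus $r$, $B$ and the projection $u\mapsto\bar u$ always refer to the basis $H$. This projection sends $Z(\A)$ to the scalars, and so it sends $Z(G)$ to $1$. Hence $r(\bar a)$ and $B(a,v)$ depend only on the class of $a\in G$ in $\bar G$.

\subsection{The derived subgroups}

\begin{Prop}\label{prop:iota}
There is a unique isomorphism $\iota\colon G'\to H'$ with $\iota(z)\equiv z$ modulo $\cc$. It satisfies $B(a,b)=\iota[a,b]$ for all $a,b\in G$.
\end{Prop}
\begin{proof}
Proposition \ref{prop:central} defines $\iota$, and $\iota$ is a homomorphism because $\cc$ is an ideal of $Z(\A)$. Exchanging $G$ and $H$ gives its inverse.

Write $\iota[a,b]=\prod_i[x_i,y_i]$ with $x_i,y_i\in H$. Then $[a,b]\prod_i[y_i,x_i]\in1+\cc$. By Proposition \ref{prop:relations} with $N=1$, we have $B(a,b)=\sum_iB(x_i,y_i)$. By Proposition \ref{prop:winding}(1), this sum is $\iota[a,b]$.
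\end{proof}

\begin{Lem}\label{lem:support}
If $b\in G$ and $b^p\in Z(G)$, then $\bar b$ lies in the subalgebra $k[\bar H[p]]$.
\end{Lem}
\begin{proof}
Let $N=\Omega_1(H')$, and let $I$ be the ideal of $kZ$ generated by the elements $n-1$ for $n\in N$ and $\widehat M$ for $1\neq M\leq Z$. For $g\in G$ we have $[b,g]^p=1$, so $[b,g]-1\in I\A$ by Proposition \ref{prop:iota}. Thus $b$ is central modulo $I\A$.

Write $b=\sum_{x\in\bar H}b_xh_x$, with coset representatives $h_x$ and with $b_x\in kZ$. Assume that $t^x$ occurs in $\bar b$, so that $b_x$ is a unit. Let $h\in H$ and put $n=[h,h_x]$. Conjugating $b$ by $h$ shows that $(n-1)b_x\in I$, and hence $n-1\in I$.

We claim that $n\in N$. Otherwise, $Z$ has a cyclic quotient $\langle c\rangle$, of order $p^j$ say, in which $N$ dies and $n$ does not. Put $y=c-1$, so that $k\langle c\rangle=k[y]/(y^{p^j})$. The image of $n-1$ is a unit times $y^{p^i}$ for some $i<j$. The image of each $\widehat M$ is zero or $y^{p^j-p^l}$ for some $l<j$. As $p^j-p^l\geq(p-1)p^{j-1}>p^i$, this contradicts $n-1\in I$.

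So $[h,h_x]^p=1$ for all $h\in H$, and this means that $px=0$.
\end{proof}

\subsection{The adjoint}
We call a homomorphism $\bar G\to H'$ \emph{inner} if it has the form $\iota\omega_G(-,b)$ with $b\in\bar G$. The inner homomorphisms form a group.

\begin{Prop}\label{prop:adjoint}
For every $v\in U(\A)$, the homomorphism $a\mapsto B(a,v)$ is inner.
\end{Prop}
\begin{proof}
\textbf{Step 1:} We work over $\Lambda=\Z_p[s]/(s^m)$. For $u\in U(\bar\Lambda\otimes\A)$, the coefficients of the powers of $s$ in $B(-,u)$ are homomorphisms $\bar G\to H'$. We claim that they are inner whenever $u\equiv1$ modulo $s$.

By successive approximation in the powers of $s$, such a unit is a product of units $1+cs^jg$ with $c\in k$, $j\geq1$ and $g\in G$. Since $B$ is biadditive, we may assume that $u=1+cs^jg$. Let $a\in G$ and $z=[a,g]$. Then
\[
aua^{-1}=1+cs^jzg,
\]
so $[a,u]-1$ is a multiple of $z-1$. Now $z-1\in\iota(z)-1+\cc$. Proposition \ref{prop:relations}, with $N=\langle\iota(z)\rangle$, gives
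\[
B(a,u)\in\Lambda\otimes\langle\iota\omega_G(a,g)\rangle\qquad\text{for all }a\in G.
\]
By Lemma \ref{lem:scalar}, each coefficient of $B(-,u)$ is an integer multiple of $\iota\omega_G(-,g)$. The claim follows.

\textbf{Step 2:} Let $\tilde a,\tilde v\in\Z_p\bar H$ lift $\bar a,\bar v$, and let $p^n$ be the exponent of $H'$. Modulo $p^n$ the element $\tilde v-1$ is nilpotent, so $\tilde v_s=1+s(\tilde v-1)$ is invertible over the polynomial ring $(\Z/p^n)[s]$. Hence
\[
\tau\bigl(\tilde a^{-1}\tilde v_s^{-1}\{\tilde a,\tilde v_s\}\bigr)=\sum_js^j\otimes\beta_j(a)
\]
is a polynomial with coefficients $\beta_j(a)\in H'$. Its value at $s=1$ is $B(a,v)$, and its reduction modulo $s^m$ is $B(a,1+s(v-1))$. Take $m$ larger than the degrees of these polynomials for all $a\in G$. By Step 1 every $\beta_j$ is inner, and then so is $B(-,v)=\sum_j\beta_j$.
\end{proof}

\subsection{Proofs of the main results}

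\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a homomorphism $f\colon\bar G\to\bar H$ by $f(a)=r(\bar a)$. For $y\in H$ we have $B(a,y)=\omega_H(fa,y)$ by Proposition \ref{prop:winding}(1). By Proposition \ref{prop:adjoint} and the nondegeneracy of $\omega_G$, there is a unique homomorphism $f^*\colon\bar H\to\bar G$ with $\omega_H(fa,y)=\iota\omega_G(a,f^*y)$. So $e=f^*f$ satisfies
\begin{equation}\label{eq:e}
\iota\omega_G(a,eb)=\omega_H(fa,fb)\qquad\text{for all }a,b\in\bar G.
\end{equation}
The right hand side is alternating, and therefore $\omega_G(ea,b)=\omega_G(a,eb)$.

Let $b\in\bar G[p]$. By Lemma \ref{lem:support} and Propositions \ref{prop:winding}(3) and \ref{prop:iota},
\[
\omega_H(fa,fb)=B(a,b)=\iota\omega_G(a,b)\qquad\text{for all }a\in\bar G.
\]
Comparing with \eqref{eq:e}, we get $eb=b$. So Lemma \ref{lem:root} applies and provides a polynomial $q$ in $e$. The map $\varphi=fq$ satisfies
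\[
\omega_H(\varphi a,\varphi b)=\iota\omega_G(qa,eqb)=\iota\omega_G(a,b).
\]
It is injective because $\omega_G$ is nondegenerate, and so it is bijective. Thus $(\varphi,\iota)$ is an isoclinism.

The maps $\iota$, $f$ and $f^*$ depend on no choice once the isomorphism of algebras is given. So they are $P$-equivariant if that isomorphism is, and the same then holds for $q$ and $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The isomorphism $kZ(G)\cong Z(\A)/\cc\cong kZ(H)$ extends $\iota$. An element of $Z(G)$ lies in $Z(G)^{p^n}$ if and only if it is a $p^n$-th power in $kZ(G)$, and likewise for $H$. By Lemmas \ref{lem:known} and \ref{lem:ulm}, $\iota$ extends to an isomorphism of groups $\tilde\iota\colon Z(G)\to Z(H)$.

In both cases we shall find a subgroup $Z_0$ with $G'\leq Z_0\leq Z(G)$, decompositions
\[
A_G=Z_0\oplus F,\qquad A_H=\tilde\iota(Z_0)\oplus F',
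\]
and an isomorphism $\tilde\varphi\colon F\to F'$ that lifts $\varphi$. Then $\tilde\iota\oplus\tilde\varphi\colon A_G\to A_H$ is an isomorphism which preserves commutators, and so $G\cong H$.

\textbf{Case 1:} A pure subgroup of a finite abelian group is a direct summand. Hence
\[
A_H\cong A_G\cong Z(G)\oplus\bar G\cong Z(H)\oplus\bar H.
\]
Comparing orders shows that $\Hom(\bar H,A_H)\to\Hom(\bar H,\bar H)$ is onto, so $Z(H)$ is a direct summand of $A_H$. Take $Z_0=Z(G)$. Then $F\cong\bar G$ and $F'\cong\bar H$, and we put $\tilde\varphi=\varphi$.

\textbf{Case 2:} The underlying abelian group of $\Gamma$ is a $\Z_p$-lattice, and $Z(\Gamma)$ is a saturated sublattice which contains $\Gamma'$. So $A_G$ is a free $\Z/p^n$-module, and the image $Z_0$ of $Z(\Gamma)$ is a free submodule with $G'\leq Z_0\leq Z(G)$. The modules $A_H$ and $\tilde\iota(Z_0)$ are free too. Free $\Z/p^n$-modules are injective, so there are complements $F$ and $F'$, and these are free of the same rank. They map onto $\bar G$ and $\bar H$. Two surjections from a finite free $\Z/p^n$-module onto the same module differ by an automorphism of the source. Therefore $\varphi$ lifts to an isomorphism $F\to F'$.
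\end{proof}

\end{document}
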